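\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Poi}{\operatorname{Poi}}

\begin{document}

\title{The Le Cam distance between log-concave density estimation and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The approximation of density estimation by a Gaussian white noise experiment is usually justified by smoothness. We consider instead log-concave densities on a convex body in $\R^d$ whose logarithms are bounded and $L$-Lipschitz. We determine both Le Cam deficiencies up to logarithmic factors, in terms of the sample size $n$, the constant $L$ and the shape of the body. For fixed $L$, asymptotic equivalence holds if and only if $d\leq 3$. In these dimensions $L$ may grow like a power of $n$, and the critical exponent is $(4-d)/(3d)$ on a ball and $1/d$ on a cube. The same results hold for Poisson intensity estimation.
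\end{abstract}

\paragraph{AMS 2020 Subject Classification:} Primary 62B15; secondary 62G07, 52A20.

\paragraph{Keywords:} Asymptotic equivalence; Le Cam distance; log-concave density; Macbeath region; Poisson process; Gaussian coupling.

\section{Introduction}

In log-concave density estimation, the data are $n$ independent observations from a density $f=e^{-V}$, where $V$ is an unknown convex function. We suppose that $V$ is defined on a known convex body $K\subset\R^d$. The natural Gaussian counterpart of this model is
\begin{align}
dY(x)=2\sqrt{f(x)}\,dx+n^{-1/2}dW(x),\qquad x\in K,
\label{eq.gwn}
\end{align}
with $W$ a white noise. If the Le Cam distance between the two models tends to zero, they are called asymptotically equivalent, and every decision problem with bounded loss has asymptotically the same risks in both. Nussbaum \cite{N} proved equivalence on the unit interval for densities that are bounded away from zero and H\"older continuous of order $\beta>1/2$. Brown and Zhang \cite{BZ} showed that it fails at $\beta=1/2$.

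This article determines when log-concavity can take the place of smoothness. Some bound on the steepness of $V$ is needed, since otherwise the model contains approximations to densities with an unknown support boundary. We assume that $V$ is bounded and $L$-Lipschitz, and we allow $L$ to depend on $n$. Up to logarithmic factors, the squared deficiencies between density estimation and \eqref{eq.gwn} turn out to be of the order $1\wedge r_n$, where
\begin{align}
r_n:=n^{\frac{d-4}{d+4}}\int_K v_L(x)^{-\frac{8}{d+4}}\,dx.
\label{eq.rate}
\end{align}
Here the origin lies inside $K$, and $v_L(x)$ is the volume of the largest subset of $(1+1/L)K$ that is symmetric about $x$. This set is known as the Macbeath region at $x$ \cite{Mac}. For fixed $L$ the integral is a constant, and equivalence holds exactly in dimensions one, two and three. For growing $L$ the integral is dominated by the boundary of $K$, and the answer depends on the curvature of this boundary.

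The closest earlier results concern smooth densities on an interval. Brown et al.\ \cite{BCLZ} gave explicit equivalence maps under sharp Besov conditions. Ray and Schmidt-Hieber \cite{RS} found the order of the deficiencies on H\"older classes with $1/2<\beta\leq1$, including its dependence on the size of the densities. For $d=1$ and fixed $L$ our class is contained in a Lipschitz ball, so equivalence follows from \cite{N}, and \cite{RS} bounds the squared distance by a multiple of $n^{-1/3}$. Log-concavity improves this to $n^{-3/5}$, up to logarithms. We know of no earlier equivalence result for log-concave densities with $d\geq2$ or $L\to\infty$.

For multivariate Gaussian regression, Rei\ss\ \cite{R} proved equivalence with white noise under Sobolev smoothness larger than $d/2$. A condition of this type does not explain our critical dimension. A convex function may have a kink along a hyperplane, in which case its H\"older smoothness is one and it does not belong to the Sobolev space $H^{3/2}$. What matters is that a convex function is nearly affine on suitably chosen ellipsoids, which may be very eccentric, and that few of these ellipsoids can be small.

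The boundary of the support also plays a role in the minimax theory of log-concave estimation. For unrestricted log-concave densities and $d\geq2$, the squared Hellinger risk is of order $n^{-2/(d+1)}$ up to logarithms, see Kim and Samworth \cite{KS} and Kur et al.\ \cite{KDR}. The lower bound in \cite{KS} perturbs the boundary of a ball. Formula \eqref{eq.rate} shows how close the densities may come to such a configuration before the Gaussian approximation breaks down.

Several of our tools have precedents. Localization and the coupling of likelihood processes follow Nussbaum \cite{N}, and the Poissonization argument is that of Low and Zhou \cite{LZ}, in the form used in \cite{RS}. Deducing pointwise bounds for a convex function from local averages is the principle behind the confidence bands of D\"umbgen \cite{D} and Datta et al.\ \cite{DMS}. Coverings by Macbeath regions go back to \cite{ELR,BL}, and regions of a given volume are counted by polarity in \cite{AAFM}. We count them with the gradient of the logarithmic Laplace transform, a device of Klartag \cite{Kl}; see also \cite{BE}. Our Gaussian coupling adapts the Ornstein--Uhlenbeck transport used by Otto and Villani \cite{OV}, Ledoux et al.\ \cite{LNP} and Bonis \cite{Bo}. The lower bounds compare Bayes risks on a hypercube as in \cite{BZ}, and the use of non-uniform product priors to detect a third moment is taken from \cite{RS}.

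{\it Notation:} We write $|A|$ for the volume of a set, $\B$ for the closed Euclidean unit ball and $\|\cdot\|_K$ for the gauge of $K$. The $L^p$-norm of a random variable is $\|\cdot\|_p$, and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. The constants $c,C$ and those implied by $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$, $K$ and the bound $B$ introduced below. In particular, they do not depend on $L$. We set $\ell:=\log n$ and assume throughout that $n\geq n_0(d,K,B)$. The deficiency $\delta$ and the distance $\Delta$ are defined in Appendix \ref{app.lecam}.

\section{Main results}

Fix a convex body $K\subset\R^d$ of volume one with the origin in its interior, and a constant $B>0$. For a set $\Theta$ of densities on $K$ we compare three experiments.

{\it Density estimation $\mE_n^D(\Theta)$:} The data are $n$ independent observations with density $f\in\Theta$.

{\it Poisson intensity estimation $\mE_n^P(\Theta)$:} The data form a Poisson process on $K$ with intensity $nf$, $f\in\Theta$.

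{\it Gaussian white noise experiment $\mE_n^G(\Theta)$:} The data are the integrals of an orthonormal basis of $L^2(K)$ against $dY$ in \eqref{eq.gwn}, with $f\in\Theta$.

{\it Parameter space:} For $L\geq1$, let
\[
\Theta_L:=\Big\{f=e^{-V}:\ \int_Kf=1,\ \ V:K\to[-B,B]\text{ is convex and $L$-Lipschitz}\Big\}.
\]
We always extend $V$ to $\R^d$ by $V(x)=\min_{y\in K}(V(y)+L|x-y|)$, which preserves convexity and the Lipschitz constant. Put
\[
\Omega:=(1+1/L)K,\qquad M(x):=(\Omega-x)\cap(x-\Omega),\qquad v_L(x):=|M(x)|,
\]
and define $r_n$ by \eqref{eq.rate}. Since $v_L\leq2^d$, we have $r_n\gtrsim n^{(d-4)/(d+4)}$.

\begin{thm}[Upper bound for the Le Cam distances]
\label{thm.ub}
For all $d\geq1$ and $L\geq1$,
\[
\Delta\big(\mE_n^D(\Theta_L),\mE_n^G(\Theta_L)\big)^2+\Delta\big(\mE_n^P(\Theta_L),\mE_n^G(\Theta_L)\big)^2\lesssim1\wedge r_n\log^7n.
\]
\end{thm}

This bound is informative only for $d\leq3$. The next result shows that it is attained, up to logarithms, by each of the deficiencies.

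\begin{thm}[Lower bound for the Le Cam deficiencies]
\label{thm.lb}
Let $\mE_n$ be either $\mE_n^D$ or $\mE_n^P$. For all $d\geq1$ and $L\geq1$,
\[
\delta\big(\mE_n(\Theta_L),\mE_n^G(\Theta_L)\big)^2\wedge\delta\big(\mE_n^G(\Theta_L),\mE_n(\Theta_L)\big)^2\gtrsim1\wedge\frac{r_n}{\log^6(2L)}.
\]
\end{thm}

We have not tried to optimize the powers of the logarithms. They do not affect the following thresholds, which are the same for density and Poisson intensity estimation.

\begin{thm}[Conditions for asymptotic equivalence]
\label{thm.thr}
\begin{itemize}
\item[(i)] For fixed $L$, asymptotic equivalence with $\mE_n^G(\Theta_L)$ holds if and only if $d\leq3$. For $d\geq4$ it fails for every sequence $L=L_n\geq1$.
\item[(ii)] Let $d\leq3$ and $L=n^\gamma$ with $\gamma\geq0$. If $K$ is a ball or a cube centred at the origin, then respectively
\[
r_n\asymp\Big(\frac{L^{3d}}{n^{4-d}}\Big)^{\frac1{d+4}}\qquad\text{and}\qquad r_n\asymp\Big(\frac{L^d}{n}\Big)^{\frac{4-d}{d+4}}.
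\]
Equivalence holds for $\gamma<\gamma^*$ and fails for $\gamma>\gamma^*$, where $\gamma^*=(4-d)/(3d)$ for the ball and $\gamma^*=1/d$ for the cube.
\end{itemize}
\end{thm}

In three dimensions, for instance, the critical Lipschitz constant is $n^{1/9}$ on a ball and $n^{1/3}$ on a cube. For fixed $L$ the bound $|V|\leq B$ is no restriction: $V$ vanishes somewhere in $K$, so one may take $B=L\operatorname{diam}K$. Part (i) thus covers all log-concave densities on $K$ with an $L$-Lipschitz logarithm. We do not treat unbounded supports or densities that approach zero. Small densities are known to be a separate obstruction to equivalence \cite{RS2}.

Section \ref{sec.poi} compares the density and Poisson experiments, and Section \ref{sec.ub} proves Theorem \ref{thm.ub}. Section \ref{sec.heur} explains the form of the rate. Theorems \ref{thm.lb} and \ref{thm.thr} are proved in Section \ref{sec.lb}. The appendix contains the proofs of the auxiliary results.

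\section{Comparison of density estimation and Poisson intensity estimation}
\label{sec.poi}

The following bound, which uses the construction in \cite{LZ} and Appendix A of \cite{RS}, enters both the upper and the lower bounds.

\begin{prop}
\label{prop.poi}
For $f_0\in\Theta_L$ and $\Theta\subset\Theta_L$,
\[
\Delta\big(\mE_n^D(\Theta),\mE_n^P(\Theta)\big)^2\lesssim n^{-2}+\log n\,\sup_{f\in\Theta}\int_K(f-f_0)^2.
\]
\end{prop}

\begin{proof}
Let $k=2\sqrt{n\log n}$. By Chernoff's bound, the events $\{\Poi(n-k)>n\}$ and $\{\Poi(n+k)<n\}$ have probability at most $1/n$. Given $n$ observations, retain $N\wedge n$ of them, with $N\sim\Poi(n-k)$ independent, and add an independent Poisson process of intensity $kf_0$. The result is within total variation distance $1/n$ of a Poisson process of intensity $(n-k)f+kf_0$. By \eqref{eq.hellpoi}, the squared Hellinger distance of this process from one of intensity $nf$ is at most $(k^2/n)\int(f-f_0)^2/f$.

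Conversely, adding a process of intensity $kf_0$ to one of intensity $nf$ approximates intensity $(n+k)f$ with the same bound. Selecting $n$ of the points at random, when this is possible, costs a further $1/n$. Finally, $f\geq e^{-B}$.
\end{proof}

\section{Asymptotic equivalence with Gaussian white noise}
\label{sec.ub}

We partition $K$ into cells on which the log-density is nearly affine and can be estimated with an error of the same size as its deviation from an affine function. Section \ref{sec.mac} collects the geometric facts, and Section \ref{sec.loc} constructs the partition. On each cell, the Poisson process is coupled with white noise by the result of Section \ref{sec.coupling}. Section \ref{sec.complete} combines these couplings.

\subsection{Macbeath regions}
\label{sec.mac}

Let $U:\Omega\to\R$ be convex and Lipschitz. For $x$ in the interior of $\Omega$ and $t>0$, define the symmetric convex body
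\[
M(x,t):=\big\{h\in M(x):\ U(x+h)+U(x-h)-2U(x)\leq t\big\}.
\]
If $U=0$, then $M(x,t)=M(x)$. Set $\eta:=1/(272\sqrt d)$. The next two lemmas are proved in Appendix \ref{app.ub}, and their constants depend only on $d$.

\begin{lem}
\label{lem.mac}
\begin{itemize}
\item[(a)] For $t\leq t'$, $M(x,t)\subset M(x,t')\subset(t'/t)M(x,t)$. If $a_x$ is an affine function supporting $U$ at $x$, then $0\leq U-a_x\leq bt$ on $x+bM(x,t)$ for $0\leq b\leq1$.
\item[(b)] If $y\in x+\frac1{16}M(x,t)$, then $\frac14M(x,t)\subset M(y,t)\subset4M(x,t)$.
\item[(c)] Every $A\subset K$ contains finitely many points $x_i$ such that the sets $x_i+\eta M(x_i,t)$ are disjoint and the sets $x_i+17\eta M(x_i,t)$ cover $A$.
\end{itemize}
\end{lem}

\begin{lem}
\label{lem.tilt}
For each $t>0$ there is a smooth, strictly convex function $\phi$ on the interior of $\Omega$ with the following properties at every interior point $x$.
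\begin{itemize}
\item[(a)] The ellipsoid $E(x)=\{h:h^\top\nabla^2\phi(x)h\leq1\}$ satisfies $cE(x)\subset M(x,t)\subset CE(x)$.
\item[(b)] $\langle\nabla\phi(x),y-x\rangle\leq C+(U(y)-U(x))/t$ for all $y\in\Omega$.
\item[(c)] If $U=0$, then $\int_\Omega e^{\langle\nabla\phi(x),y-x\rangle}dy\asymp v_L(x)$.
\end{itemize}
\end{lem}

Let $z_1,\dots,z_N$ be the points given by Lemma \ref{lem.mac}(c) for $U=0$ and $A=K$, and write $v_k:=v_L(z_k)$. For $x\in K$ and $0<b\leq1/2$,
\begin{align}
(1-b/L)x+bM(x)\subset K\cap\big(x+2bM(x)\big).
\label{eq.inside}
\end{align}
Indeed, $(1-b/L)x+bh=(1-b/L-b)x+b(x+h)\in K$ for $h\in M(x)$, and $x/L\in M(x)$. So a fixed fraction of each set $z_k+\eta M(z_k)$ lies in $K$. Together with Lemma \ref{lem.mac}(b) and (c), this gives
\begin{align}
r_n\asymp\sum_{k=1}^N(nv_k)^{\frac{d-4}{d+4}}.
\label{eq.sum}
\end{align}

\subsection{Localization and partition of the support}
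\label{sec.loc}

Theorem \ref{thm.ub} is trivial if $r_n\gtrsim\ell^{-7}$. For the rest of Section \ref{sec.ub} we therefore assume that $d\leq3$ and $r_n\leq\ell^{-7}$.

Let $\mT_n$ be the set of simplices in $K$ with vertices in $n^{-2}\mathbb Z^d$ and volume at least $\ell/n$. The local parameter space $\Theta(f_0)$ consists of all $f\in\Theta_L$ such that, for at least one $\beta\in\{1/2,1\}$,
\begin{align}
\Big|\int_T(f^\beta-f_0^\beta)\Big|\leq C_1\sqrt{|T|\ell/n}\qquad\text{for all }T\in\mT_n.
\label{eq.local}
\end{align}
The constant $C_1$ is chosen in Appendix \ref{app.global}.

\begin{prop}
\label{prop.part}
For each $f_0\in\Theta_L$ there are a finite Borel partition $(A_i)$ of $K$, numbers $0<t_i\leq2/\ell$ and affine bijections $T_i$ of $\R^d$ such that
\begin{itemize}
\item[(i)] $A_i\subset T_i(\B/16)$, $|\det T_i|\lesssim1$ and $n|\det T_i|\,t_i^2\lesssim\ell$;
\item[(ii)] $\sum_it_i^2\lesssim\ell r_n$;
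\item[(iii)] for $f_0=e^{-V_0}$ and every $f=e^{-V}\in\Theta(f_0)$, the function $(V_0-V)\circ T_i$ is on $\B/4$ a difference of two convex functions bounded in absolute value by $Ct_i$.
\end{itemize}
\end{prop}

\begin{proof}
We use the regions $M(x,t)$ associated with
\[
U:=V_0+L\big(\|\cdot\|_K-1\big)_+.
\]
Note that $|U|\lesssim1$ on $\Omega$. For $x\in K$, let $t(x)$ be the smallest $t\in2^{\mathbb Z}$ with $nt^2|M(x,t)|\geq\ell$. By Lemma \ref{lem.mac}(a),
\begin{align}
\ell\leq n\,t(x)^2\,|M(x,t(x))|\leq2^{d+2}\ell.
\label{eq.height}
\end{align}
The same lemma gives $|M(x,t)|\gtrsim t^dv_L(x)$ for $t\leq1$. From \eqref{eq.sum} and $r_n\leq\ell^{-7}$ we get $nv_k\gtrsim\ell^7$ for all $k$, and hence $nv_L\gtrsim\ell^7$ on $K$. It follows that $t(x)\leq2/\ell$. Also $t(x)\gtrsim n^{-1/2}$, so that $t(\cdot)$ takes finitely many values.

Apply Lemma \ref{lem.mac}(c) to each level set $\{x:t(x)=t\}$. Collect all the resulting points $x_i$ and put $t_i=t(x_i)$ and $M_i=M(x_i,t_i)$. Choose a partition of $K$ with $A_i\subset x_i+17\eta M_i$. By John's theorem, there are linear maps $S_i$ with $S_i\B\subset M_i\subset\sqrt d\,S_i\B$. Let $T_i=x_i+S_i$. Then (i) follows from \eqref{eq.height} and the choice of $\eta$.

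{\it (ii):} Fix $t$ and $k$. Let $N_{k,t}$ be the number of indices with $t_i=t$ and $x_i\in z_k+17\eta M(z_k)$, and set $v=\ell/(nt^2)$. For these indices, the sets $G_i=x_i+\eta M_i$ are disjoint and have volume of order $v$. By Lemma \ref{lem.mac}(b) with $U=0$, they lie in $z_k+\frac12M(z_k)$. Hence $N_{k,t}\lesssim v_k/v$.

A second bound comes from the function $\phi$ of Lemma \ref{lem.tilt}. On $G_i$ we have $\det\nabla^2\phi\asymp v^{-2}$, by Lemmas \ref{lem.tilt}(a) and \ref{lem.mac}(b). The images $\nabla\phi(G_i)$ therefore have volume of order $1/v$, and they are disjoint because $\nabla\phi$ is injective. For $y\in G_i$ and $h\in\frac12M(z_k)$ we have $y+h\in\Omega$, so Lemma \ref{lem.tilt}(b) gives $\langle\nabla\phi(y),h\rangle\lesssim1/t$. All the images thus lie in $C/t$ times the polar body of $M(z_k)$, which by John's theorem has volume of order $1/v_k$. Hence $N_{k,t}\lesssim v/(t^dv_k)$.

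With $b_k=nv_k/\ell$, the two bounds read $N_{k,t}t^2\lesssim(b_kt^4)\wedge(b_kt^d)^{-1}$. The sum of the right-hand side over $t\in2^{\mathbb Z}$ is of order $b_k^{(d-4)/(d+4)}$. Summing over $k$ and using \eqref{eq.sum} proves (ii).

{\it (iii):} We drop the index $i$. Both summands of $U$ are convex, so the second differences of each at $x$ are at most $t$ on $M$. If $a$ is an affine function supporting $V_0$ at $x$, it follows that
\begin{align}
0\leq V_0-a\leq t\ \text{ on }x+M,\qquad\text{and}\qquad x+M\subset(1+t/L)K.
\label{eq.flat}
\end{align}
We claim that every convex body $D\subset x+M$ with $|D|\geq8^{-d}|M|$ contains a point where $|V-a|\leq C_2t$. The set $D'=D/(1+t/L)$ lies in $K$ and has volume $\gtrsim\ell/(nt^2)\gtrsim\ell^3/n$. The axes of its John ellipsoid have length $\gtrsim1/n$, so $D'$ contains a simplex $T\in\mT_n$ with $|T|\gtrsim\ell/(nt^2)$. By \eqref{eq.local}, the average of $f^\beta-f_0^\beta$ over $T$ is $O(t)$. Hence $|V-V_0|\lesssim t$ at some point of $T$. The corresponding point of $D$ is at distance $O(t/L)$ from it. The claim follows from the Lipschitz property and \eqref{eq.flat}.

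Let $y\in x+\frac12M$. By convexity, $V-a\geq(V-a)(y)$ on a half-space whose boundary contains $y$. Applying the claim to the corresponding half of $y+\frac12M$ gives $(V-a)(y)\leq C_2t$. Next let $y\in x+\frac14M$. The claim provides $y'\in y+\frac18M$ with $(V-a)(y')\geq-C_2t$. Since $2y'-y\in x+\frac12M$,
\[
(V-a)(y)\geq2(V-a)(y')-(V-a)(2y'-y)\geq-3C_2t.
\]
Thus $V_0-a$ and $V-a$ are convex and $O(t)$ on $x+\frac14M\supset T_i(\B/4)$.
\end{proof}

\subsection{Moment bounds for couplings}
\label{sec.coupling}

For a finite measure $\mu$, let $\nu$ denote a Poisson process of intensity $\mu$ minus its mean. Let $\zeta$ denote the centred Gaussian process on $L^2(\mu)$ with $\E[\zeta(g)\zeta(g')]=\int gg'\,d\mu$.

\begin{prop}
\label{prop.coupling}
Let $d\leq3$, $p\geq2$ and $\lambda\geq3$. Suppose that $\mu$ is carried by $\B/16$ and has a Lebesgue density bounded by $\lambda$. Then $\nu$ and $\zeta$ can be constructed on one probability space such that
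\[
\|\nu(u)-\zeta(u)\|_p\lesssim p\log^2\lambda
\]
whenever $u$ is a difference of two convex functions from $\B/4$ to $[-1,1]$.
\end{prop}

The proof is in Appendix \ref{app.ub}. The coupling does not depend on $u$, and the density of $\mu$ need not be regular or bounded below. The shape of the cells $A_i$ therefore plays no role.

\subsection{Completion of the proof of Theorem \ref{thm.ub}}
\label{sec.complete}

\begin{prop}
\label{prop.local}
For $m\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, $f_0\in\Theta_L$ and $\mE_m$ equal to $\mE_m^D$ or $\mE_m^P$,
\[
\Delta\big(\mE_m(\Theta(f_0)),\mE_m^G(\Theta(f_0))\big)^2\lesssim r_n\ell^7.
\]
\end{prop}

\begin{proof}
We begin with the Poisson experiment. In both models, the data from different cells $A_i$ are independent. Fix $i$, let $d\mu=mf_0\mathbf 1_{A_i}dx$, and for $f\in\Theta(f_0)$ put $u=\log(f/f_0)$ and $\tilde u=2(e^{u/2}-1)$. Under $f_0$, the log-likelihood ratios of $f$ to $f_0$ on this cell are
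\begin{align}
\mL^P=\nu(u)-\int(e^u-1-u)\,d\mu,\qquad\mL^G=\zeta(\tilde u)-\frac12\int\tilde u^2\,d\mu.
\label{eq.llr}
\end{align}
By Proposition \ref{prop.part}, $|u|\lesssim t_i$ on $A_i$ and $t_i^2\mu(A_i)\lesssim\ell$. Apply Proposition \ref{prop.coupling} to the image of $\mu$ under $T_i^{-1}$, with $\lambda=Cn$ and $p=\ell$. This gives a joint law $\Pi_i$ under which $\|\nu(u)-\zeta(u)\|_p\lesssim t_i\ell^3$ for every $f\in\Theta(f_0)$. Since $\tilde u-u=O(u^2)$ and $e^u-1-u-\tilde u^2/2=O(|u|^3)$,
\[
\|\mL^P-\mL^G\|_p\lesssim t_i\ell^3+\sqrt p\,t_i^2\mu(A_i)^{1/2}+t_i^3\mu(A_i)\lesssim t_i\ell^3.
\]
Let $q=p/(p-2)$, so that $q-1\asymp1/\ell$. Then
\[
\log\E e^{q\mL^P}=\int\big(e^{qu}-1-q(e^u-1)\big)d\mu\lesssim(q-1)\int u^2d\mu\lesssim1,
\]
and also $\log\E e^{q\mL^G}=\frac12q(q-1)\int\tilde u^2d\mu\lesssim1$. By the mean value theorem and H\"older's inequality,
\[
H^2\big(e^{\mL^P}\Pi_i,e^{\mL^G}\Pi_i\big)\leq\E\big[(\mL^P-\mL^G)^2(e^{\mL^P}+e^{\mL^G})\big]\lesssim t_i^2\ell^6.
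\]
By sufficiency, the families $(\bigotimes_ie^{\mL^P}\Pi_i)_f$ and $(\bigotimes_ie^{\mL^G}\Pi_i)_f$ are equivalent to the Poisson and Gaussian experiments, respectively. They are defined on the same space, and $H^2$ is subadditive over products. The squared Le Cam distance is therefore at most a multiple of $\ell^6\sum_it_i^2\lesssim r_n\ell^7$.

For density estimation, note that $\int(f-f_0)^2\lesssim\sum_i|A_i|t_i^2\lesssim\ell r_n$ on $\Theta(f_0)$ and that $n^{-2}\lesssim r_n$. Proposition \ref{prop.poi} and the triangle inequality complete the proof.
\end{proof}

Each of the three experiments with sample size $n$ is equivalent to the product of the experiments with sample sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. By Lemma \ref{lem.est}, either factor provides an estimator $\widehat f$ with $f\in\Theta(\widehat f)$ outside an event of probability $1/n$. We use Lemma \ref{lem.glob} to replace the second factor by its Gaussian version, and then use it again, with the estimator from the Gaussian factor, to replace the first. By Proposition \ref{prop.local}, the total cost is $O(n^{-1}+(r_n\ell^7)^{1/2})$. This proves Theorem \ref{thm.ub}.

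\section{Heuristics for the rate}
\label{sec.heur}

This section is not used in the proofs. If $V$ is smooth, it is within $t$ of an affine function on an ellipsoid of volume $v\approx t^{d/2}(\det\nabla^2V)^{-1/2}$. A perturbation of height $t$ on this ellipsoid preserves convexity, and it is just detectable when $nvt^2\approx1$. The ellipsoid contains about $nv$ observations, and replacing a Poisson count of this size by a Gaussian variable costs about $1/(nv)$ in squared Hellinger distance. Summing over the ellipsoids gives
\[
\int_K\frac{dx}{nv^2}\approx n^{\frac{d-4}{d+4}}\int_K\big(\det\nabla^2V\big)^{\frac4{d+4}}dx.
\]
A bounded $L$-Lipschitz convex function on $K$ remains bounded and convex on $\Omega$. Averaged over the Macbeath region at $x$, its Hessian determinant is therefore at most of order $v_L(x)^{-2}$. Substituting this value yields \eqref{eq.rate}. In the next section, we use a function $V$ that attains this curvature everywhere in $K$, up to logarithmic factors.

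\section{Lower bounds for the Le Cam deficiencies}
\label{sec.lb}

We first compare the two models on a single cell. Let $\mu$ be a finite measure and $u$ a bounded function. Consider the Poisson and Gaussian experiments with parameter $\theta\in\{0,1\}$ whose log-likelihood ratios are given by \eqref{eq.llr}. Let $R_q^P$ and $R_q^G$ be their Bayes risks for estimating $\theta$ under squared loss, when $\theta=1$ has prior probability $q$. The following two lemmas are proved in Appendix \ref{app.lb}.

\begin{lem}
\label{lem.two}
Suppose that $|u|\leq\varepsilon\leq1$, and put $s=\int u^2d\mu$ and $\kappa=\int u^3d\mu$. There are absolute constants $s_0,c,C>0$ such that, if $s\leq s_0$ and $q\in\{1/4,3/4\}$,
\[
\big|R_q^P-R_q^G-c_q\kappa\big|\leq Cs\varepsilon^2
\]
for some numbers $c_{3/4}\geq c$ and $c_{1/4}\leq-c$.
\end{lem}

If $|\kappa|\gtrsim s\varepsilon$ and $\varepsilon$ is small, the prior can thus be chosen to make either model worse than the other by a multiple of $|\kappa|$. These differences accumulate over independent cells as follows.

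\begin{lem}
\label{lem.prod}
For $j=1,\dots,J$, let $\mE_j$ and $\mF_j$ be experiments with parameter $\theta_j\in\{0,1\}$. Suppose that, for some prior on $\theta_j$, their Bayes risks under squared loss satisfy $1>R_j\geq R_j'>0$. Then, on the parameter space $\{0,1\}^J$,
\[
\delta\Big(\bigotimes_j\mE_j,\bigotimes_j\mF_j\Big)^2\gtrsim1\wedge\sum_j(R_j-R_j')^2.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm.lb}]
Deficiencies can only decrease when the parameter space is restricted, so we may work with finite subsets of $\Theta_L$. Let $\phi$ be the function from Lemma \ref{lem.tilt} with $U=0$. Since $\Omega=K+K/L$, the region $M(x)$ contains a ball of radius $c/L$ about the origin for every $x\in K$. Lemma \ref{lem.tilt}(b) then gives $|\nabla\phi|\lesssim L$ on $K$. We distinguish two cases.

{\it Case 1: $nv_L(x)\leq1$ for some $x\in K$.} As $v_L$ is continuous and $v_L(0)\gtrsim1$, we can choose $x\in K$ with $nv_L(x)=1$. The function $g(y)=e^{\langle\nabla\phi(x),y-x\rangle}$ is convex and bounded by a constant on $\Omega$, and it is $CL$-Lipschitz on $K$. From $g(x+h)g(x-h)=1$ we see that $g\gtrsim1$ on $x+M(x)$. By \eqref{eq.inside} and Lemma \ref{lem.tilt}(c), $n\int_Kg^j\asymp1$ for $j=1,2,3$.

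Let $f_0=1$ and $f_1=e^u$, where $u=-\varepsilon g+b$ and $b=O(\varepsilon/n)$ is the normalizing constant. Both densities belong to $\Theta_L$ if $\varepsilon$ is a small constant. For $d\mu=n\mathbf 1_Kdx$ we have $|u|\lesssim\varepsilon$, $s\asymp\varepsilon^2$ and $-\kappa\asymp\varepsilon^3$. For small enough $\varepsilon$, Lemma \ref{lem.two} and \eqref{eq.bayes} bound both deficiencies between the Poisson and Gaussian experiments from below by a positive constant. Since $\int(f_1-f_0)^2\lesssim1/n$, Proposition \ref{prop.poi} extends this to density estimation.

{\it Case 2: $nv_L>1$ on $K$.} At a boundary point of $K$, the region $M(x)$ lies in a slab of width $O(1/L)$. Hence $L\lesssim n$ in this case.

For $x\in K$ and $0\leq b\leq1$, Lemma \ref{lem.tilt}(b) gives $\langle\nabla\phi(bx),x\rangle\lesssim1/(1+1/L-b)$. Integrating over $b$ shows that $\phi(x)-\phi(0)\lesssim\log(2L)$. The same lemma gives $|\nabla\phi(0)|\lesssim1$, so $\phi(x)-\phi(0)\geq-C$ by convexity. Put
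\[
\alpha:=\frac{c_0}{\log(2L)},\qquad V_0:=\alpha\phi+\log\int_Ke^{-\alpha\phi},\qquad f_0:=e^{-V_0}.
\]
For a small constant $c_0$, the function $V_0$ is $L/2$-Lipschitz and bounded by $(B\wedge1)/2$ on $K$.

Choose linear maps $S_k$ with $S_k\B\subset M(z_k)\subset\sqrt d\,S_k\B$, and set
\[
h_k:=\tfrac12\eta\,(nv_k)^{-1/(d+4)}\leq\tfrac12\eta.
\]
By \eqref{eq.inside} with $b=\eta/2$, the set $K\cap(z_k+\eta M(z_k))$ contains of the order of $h_k^{-d}$ disjoint translates of $h_kS_k\B$. Enumerate these ellipsoids, over all $k$, as $T_j(\B)$ with $T_j=y_j+h_kS_k$ and $k=k(j)$. By Lemmas \ref{lem.tilt}(a) and \ref{lem.mac}(b),
\begin{align}
\nabla^2(V_0\circ T_j)\succeq c\,\alpha h_k^2I\qquad\text{on }\B.
\label{eq.curv}
\end{align}

Fix a smooth nonzero function $\psi\geq0$ supported in the interior of $\B$. For $0<\rho<1$, let $\psi_j=\psi(\cdot/\rho)-b_j\psi$, with $b_j$ chosen such that $\int\psi_j\,(f_0\circ T_j)=0$. Then $0<b_j\lesssim\rho^d$. The inequality $(x-y)^3\geq x^3/4-y^3$ for $x,y\geq0$ gives $\int\psi_j^3\,(f_0\circ T_j)\geq c\rho^d-C\rho^{3d}$. We fix $\rho$ so small that this is a positive constant. Define
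\[
\varepsilon_j:=c_1\alpha h_k^2,\qquad u_j:=\log\big(1+\varepsilon_j\,\psi_j\circ T_j^{-1}\big),\qquad f_\theta:=f_0\exp\Big(\sum_j\theta_ju_j\Big),\quad\theta_j\in\{0,1\}.
\]
Each $f_\theta$ integrates to one. The derivatives of $u_j\circ T_j$ up to order two are $O(\varepsilon_j)$, and $\|S_k^{-1}\|\lesssim L$, so that $|\nabla u_j|\lesssim c_1L$. In view of \eqref{eq.curv}, $f_\theta\in\Theta_L$ for all $\theta$ if the constant $c_1$ is small.

On this family, the Poisson and Gaussian experiments are products over the ellipsoids, apart from data whose law does not depend on $\theta$. For $d\mu=nf_0\,dx$, and since $nv_kh_k^{d+4}\asymp1$,
\[
s_j:=\int u_j^2d\mu\asymp c_1^2\alpha^2,\qquad\kappa_j:=\int u_j^3d\mu\asymp s_j\varepsilon_j,
\]
with implied constants that do not depend on $c_1$ once it is small. Fix $c_1$ so small that Lemma \ref{lem.two} yields $R_{3/4}^P-R_{3/4}^G\gtrsim\kappa_j$ and $R_{1/4}^G-R_{1/4}^P\gtrsim\kappa_j$ on the $j$-th ellipsoid. By \eqref{eq.sum},
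\[
\sum_j\kappa_j^2\asymp\alpha^6\sum_kh_k^{4-d}\asymp\alpha^6r_n.
\]
Discarding ellipsoids if necessary, we may assume that $\sum_j\kappa_j^2\asymp1\wedge\alpha^6r_n$. Lemma \ref{lem.prod}, applied once with each of the two priors, proves the theorem for the Poisson experiment.

To pass to density estimation, note that $\int(f_\theta-f_0)^2\lesssim n^{-1}\sum_js_j$. Since $1/\alpha\lesssim\ell$ and $h_k^{-4}\lesssim n^{4/(d+4)}$,
\[
\frac{\ell s_j}{n\kappa_j^2}\asymp\frac{\ell}{n\alpha^4h_k^4}\lesssim\ell^5n^{-\frac d{d+4}}\to0.
\]
Moreover, $n^{-2}=o(1\wedge\alpha^6r_n)$. By Proposition \ref{prop.poi}, the squared distance between the density and Poisson experiments on this family is $o(\sum_j\kappa_j^2)$. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.thr}]
For fixed $L$, the function $v_L$ is bounded away from zero on $K$, so $r_n$ is of order $n^{(d-4)/(d+4)}$. Theorems \ref{thm.ub} and \ref{thm.lb} and the inclusion $\Theta_1\subset\Theta_L$ give (i).

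For a ball, $v_L(x)\asymp(\operatorname{dist}(x,\partial K)+1/L)^{(d+1)/2}$, and the integral in \eqref{eq.rate} is of order $L^{3d/(d+4)}$. For $K=[-\frac12,\frac12]^d$, $v_L(x)\asymp\prod_{i=1}^d(\frac12-|x_i|+1/L)$, and for $d\leq3$ the integral is of order $L^{d(4-d)/(d+4)}$. Thus $r_n$ is a negative power of $n$ if $\gamma<\gamma^*$ and a positive power if $\gamma>\gamma^*$, which proves (ii).
\end{proof}

\appendix
\section*{Appendix}

\section{Proofs for Section \ref{sec.ub}}
\label{app.ub}

\begin{proof}[Proof of Lemma \ref{lem.mac}]
The second difference of $U$ at $x$ is a convex function of $h$ that vanishes at zero. It equals $(U-a_x)(x+h)+(U-a_x)(x-h)$, a sum of two non-negative convex functions that vanish at zero. This proves (a).

If $y\in x+\frac14M(x,t)$ and $h\in\frac14M(x,t)$, then $y\pm h\in x+\frac12M(x,t)$. By (a), the second difference at $y$ is at most $t$, so $\frac14M(x,t)\subset M(y,t)$. If $y\in x+\frac1{16}M(x,t)$, this gives $x\in y+\frac14M(y,t)$, and we may exchange $x$ and $y$ to obtain (b).

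For (c), take a maximal family of disjoint sets $x_i+\eta M(x_i,t)$ with $x_i\in A$. It is finite because $|M(x,t)|$ is bounded below on $K$. For $x\in A$, the set $x+\eta M(x,t)$ meets one of them. Applying (b) twice at a common point gives $M(x,t)\subset16M(x_i,t)$, and hence $x\in x_i+17\eta M(x_i,t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.tilt}]
Let $\Lambda(\vartheta)=\log\int_\Omega e^{\langle\vartheta,y\rangle-U(y)/t}dy$, and let $\phi$ be its Legendre transform. By the theory of exponential families \cite[Chapter 3]{Br}, $\nabla\Lambda$ is a diffeomorphism from $\R^d$ onto the interior of $\Omega$, with inverse $\nabla\phi$. The log-concave density
\[
g(y)\propto e^{\langle\nabla\phi(x),y\rangle-U(y)/t}\mathbf 1_\Omega(y)
\]
has mean $x$ and covariance $\Sigma=\nabla^2\phi(x)^{-1}$. Thus $\bar g(z)=(\det\Sigma)^{1/2}g(x+\Sigma^{1/2}z)$ is log-concave with mean zero and identity covariance. Every upper semicontinuous density with these properties satisfies
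\[
\bar g(z)\leq Ce^{-c|z|}\ \text{ for all }z,\qquad\bar g(z)\geq c\ \text{ for }|z|\leq c,
\]
with constants depending only on $d$ \cite{KS}. For $h=\Sigma^{1/2}z\in M(x)$,
\[
\frac{\bar g(z)\bar g(-z)}{\bar g(0)^2}=\exp\Big(-\frac{U(x+h)+U(x-h)-2U(x)}t\Big).
\]
If $h\in M(x,t)$, the left-hand side is at least $1/e$, which forces $|z|\leq C$. If $|z|\leq c$, then $h\in M(x)$ and the left-hand side is bounded below, so $h\in M(x,Ct)\subset CM(x,t)$. This proves (a). Part (b) is the inequality $g(y)\leq Cg(x)$. The integral in (c) equals $1/g(x)\asymp(\det\Sigma)^{1/2}$, which is of order $v_L(x)$ by (a).
\end{proof}

Proposition \ref{prop.coupling} is derived from a coupling for trigonometric polynomials on the torus $\R^d/\mathbb Z^d$. Put $w(\xi)=(1+|\xi|)^{-d}$ for $\xi\in\mathbb Z^d$. Let $\mH$ be the space of real trigonometric polynomials with frequencies $|\xi|\leq\lambda^{1/d}$, with norm $\|g\|_\mH^2=\sum_\xi|\widehat g(\xi)|^2/w(\xi)$. Its reproducing kernel is
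\[
R(x,y)=\sum_{|\xi|\leq\lambda^{1/d}}w(\xi)e^{2\pi i\langle\xi,x-y\rangle}.
\]
The number $R_0:=R(x,x)$ satisfies $1\leq R_0\lesssim\log\lambda$, and $\sup|g|\leq R_0^{1/2}\|g\|_\mH$ for $g\in\mH$. We will use Bernstein's inequality in the form
\begin{align}
\|\nu(g)\|_p\lesssim\sqrt p\,\|g\|_{L^2(\mu)}+p\sup|g|.
\label{eq.bern}
\end{align}

\begin{lem}
\label{lem.flow}
Let $p\geq2$ and $\lambda\geq3$, and let $\mu$ be a measure on the torus with density at most $\lambda$. There is a coupling of $\nu$ and $\zeta$ such that, for all $g\in\mH$,
\[
\|\nu(g)-\zeta(g)\|_p\lesssim p(\log\lambda)^{3/2}\|g\|_\mH.
\]
\end{lem}

\begin{proof}
Choose an orthonormal basis $(b_j)$ of $\mH$ that is also orthogonal in $L^2(\mu)$. Then $R(x,y)=\sum_jb_j(x)b_j(y)$ and $s_j:=\int b_j^2d\mu\leq\lambda$. If $s_j=0$, both $\nu(b_j)$ and $\zeta(b_j)$ vanish, and we omit such indices below. Set
\[
e_j=b_j/\sqrt{s_j},\qquad Y_j=\nu(e_j),\qquad P=pR_0,\qquad\omega_j=P/s_j\geq1/\lambda.
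\]
Let $Z$ be a standard Gaussian vector independent of $\nu$. For $r\geq1$, define
\[
X_j(r)=e^{-r\omega_j}Y_j+\sigma_jZ_j,\qquad\sigma_j^2=1-e^{-2r\omega_j},\qquad\tau_j=e^{-r\omega_j}/\sigma_j.
\]
The density $\varrho_r$ of $X(r)$ is smooth and positive. It solves the Fokker--Planck equation of an Ornstein--Uhlenbeck process, which we write as $\partial_r\varrho_r+\operatorname{div}(\varrho_r\mathsf v_r)=0$ with $\mathsf v_{r,j}(x)=-\omega_j(x_j+\partial_j\log\varrho_r(x))$. Since $\partial_j\log\varrho_r(X)=-\E[Z_j|X]/\sigma_j$, where $X=X(r)$,
\[
\mathsf v_{r,j}(X)=-\omega_je^{-r\omega_j}\,\E[Y_j-\tau_jZ_j\,|\,X].
\]
We bound this velocity in the direction of a fixed $g=\sum_jg_jb_j$ with $\|g\|_\mH\leq1$.

{\it Representation of the velocity:} Let
\[
G(x)=\sum_j\tau_je_j(x)Z_j,\qquad k(x,y)=\E[G(x)G(y)],\qquad D(x)=e^{G(x)-k(x,x)/2}.
\]
Adding a point at $x$ to the Poisson process has the same effect on $X$ as shifting $Z$ by $(\tau_je_j(x))_j$. The Mecke equation \cite[Theorem 4.1]{LP} and the formula for a Gaussian shift therefore give, for bounded measurable $F$,
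\[
\E[Y_jF(X)]=\int e_j(x)\,\E\big[F(X)(D(x)-1)\big]\,d\mu(x).
\]
Also $\tau_jZ_j=\int e_jG\,d\mu$. With $\psi=\sum_j\omega_je^{-r\omega_j}g_jb_j$, it follows that
\begin{align}
\sum_jg_j\sqrt{s_j}\,\mathsf v_{r,j}(X)=-\E\Big[\int\psi\,(D-1-G)\,d\mu\,\Big|\,X\Big].
\label{eq.vel}
\end{align}
The integral on the right is a sum of Wiener chaoses $I_q$ of orders $q\geq2$, with
\[
\E I_q^2=\frac1{q!}\iint\psi(x)\psi(y)k(x,y)^q\,d\mu(x)d\mu(y).
\]

{\it Bound on the velocity:} Since $\tau_j^2\leq1/(2r\omega_j)=s_j/(2rP)$, the kernel $R/(2rP)-k$ is positive semidefinite. By the Schur product theorem, so is $(2rP)^{-q}R^q-k^q$. If $\xi=\xi_1+\dots+\xi_q$, then $w(\xi_i)\leq q^dw(\xi)$ for some $i$. The Fourier coefficients of $R^q$ are thus at most $q^{d+1}R_0^{q-1}w(\xi)$.

For $|\xi|>\lambda^{1/d}$ we have $w(\xi)\leq1/\lambda$, and by Parseval's identity $\sum_\xi|\widehat{\psi\mu}(\xi)|^2\leq\lambda\int\psi^2d\mu$. Therefore
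\begin{align*}
\sum_\xi w(\xi)|\widehat{\psi\mu}(\xi)|^2&\leq\sum_j\Big(\int\psi b_j\,d\mu\Big)^2+\int\psi^2d\mu\\
&=\sum_j\big(P^2+P\omega_j\big)e^{-2r\omega_j}g_j^2\leq2P^2e^{-r/\lambda},
\end{align*}
where we used $P\geq1$ and $\omega_je^{-r\omega_j}\leq1$. Hypercontractivity gives $\|I_q\|_p\leq p^{q/2}\|I_q\|_2$ \cite[Theorem 5.10]{J}. By Jensen's inequality and $P=pR_0$, the $L^p$-norm of \eqref{eq.vel} is at most
\begin{align}
\sum_{q\geq2}\Big(\frac{q^{d+1}}{q!\,(2r)^q}\cdot\frac{2P^2}{R_0}\,e^{-r/\lambda}\Big)^{1/2}\lesssim\frac{p\sqrt{R_0}}r\,e^{-r/(2\lambda)}.
\label{eq.velbd}
\end{align}

{\it Construction of the coupling:} The field $\mathsf v$ is smooth in $(r,x)$ and, by \eqref{eq.velbd}, integrable against $\varrho_r(x)\,dx\,dr$. By Proposition 8.1.8 of \cite{AGS}, the equation $\widetilde X'(r)=\mathsf v_r(\widetilde X(r))$ with $\widetilde X(1)=X(1)$ almost surely has a global solution, and $\widetilde X(r)$ has density $\varrho_r$. By \eqref{eq.velbd}, $\widetilde X(r)$ converges in $L^p$ to a vector $\widetilde X(\infty)$, which is standard Gaussian, and
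\[
\Big\|\sum_jg_j\sqrt{s_j}\,\big(\widetilde X_j(\infty)-X_j(1)\big)\Big\|_p\lesssim p\sqrt{R_0}\,\log\lambda.
\]
Set $\zeta(e_j)=\widetilde X_j(\infty)$ and define $\zeta$ independently on the orthogonal complement of the $e_j$. This construction does not depend on $g$.

It remains to compare $X(1)$ with $Y$. The variable $\sum_jg_j\sqrt{s_j}(X_j(1)-Y_j)$ is the sum of a centred Gaussian variable of variance at most $2P$ and $-\nu(g^*)$, where $g^*=\sum_j(1-e^{-\omega_j})g_jb_j$. We have $\|g^*\|_{L^2(\mu)}^2\leq P$ and $\sup|g^*|\leq\sqrt{R_0}$. By \eqref{eq.bern}, the $L^p$-norm of this sum is $O(p\sqrt{R_0})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.coupling}]
Use the coupling of Lemma \ref{lem.flow}. Let $\chi$ be a smooth function that equals one on $\B/16$ and is supported in $\B/8$, and regard $g=\chi u$ as a function on the torus. A convex function from $\B/4$ to $[-1,1]$ has Lipschitz constant $O(1)$ on $\B/6$. Its Hessian is a positive semidefinite matrix measure, whose mass on $\B/6$ is $O(1)$, as one sees by integrating the Laplacian against a cutoff function. Hence $g$ has a bounded gradient and a Hessian of bounded total variation.

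The second difference $g(\cdot+h)+g(\cdot-h)-2g$ is therefore $O(|h|)$ in the supremum norm and $O(|h|^2)$ in $L^1$. By Parseval's identity, $\sum_\xi\sin^4(\pi\langle\xi,h\rangle)|\widehat g(\xi)|^2\lesssim|h|^3$. Averaging over $|h|\leq1/\rho$ yields
\[
\sum_{|\xi|\geq\rho}|\widehat g(\xi)|^2\lesssim\rho^{-3},\qquad\rho\geq1.
\]
Let $g_\lambda$ be the projection of $g$ onto the frequencies $|\xi|\leq\lambda^{1/d}$. Since $d\leq3$,
\[
\|g_\lambda\|_\mH^2\lesssim\log\lambda,\qquad\int(g-g_\lambda)^2d\mu\lesssim\lambda^{1-3/d}\leq1,\qquad\sup|g-g_\lambda|\lesssim\log\lambda.
\]
Apply Lemma \ref{lem.flow} to $g_\lambda$, and apply \eqref{eq.bern} and the Gaussian moment bound to $g-g_\lambda$.
\end{proof}

\section{Additional proofs for Theorem \ref{thm.lb}}
\label{app.lb}

\begin{proof}[Proof of Lemma \ref{lem.two}]
Let $\sigma(x)=1/(1+e^{-x})$ and $b=\log(q/(1-q))$. In an experiment with log-likelihood ratio $\mL$, the posterior mean of $\theta$ is $\sigma(\mL+b)$. The Bayes risk equals $(1-q)\,\E\sigma(\mL+b)$, where the expectation is under $\theta=0$. For $z=i\omega$ with $\omega\in\R$,
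\[
\E e^{z\mL^P}=\exp\int\big(e^{zu}-1-z(e^u-1)\big)d\mu,\qquad\E e^{z\mL^G}=\exp\int2(z^2-z)(e^{u/2}-1)^2d\mu.
\]
Both exponents have non-positive real part. By Taylor expansion in $u$, their difference is
\[
\Big(\frac{z^3-z}6-\frac{z^2-z}4\Big)\kappa+O\big(|z|(1+|z|)^3s\varepsilon^2\big).
\]
The coefficient of $\kappa$ equals $Q(z)/12$, with $Q(z)=z(z-1)(2z-1)$. Since $|\kappa|\leq s\varepsilon$ and we may assume $s\leq1$,
\[
\E e^{z\mL^P}-\E e^{z\mL^G}=\frac\kappa{12}Q(z)\,\E e^{z\mL^G}+O\big(|z|(1+|z|)^7s\varepsilon^2\big).
\]
Inserting this into the identity $\sigma(x)=\frac12+\int_0^\infty\sin(\omega x)/\sinh(\pi\omega)\,d\omega$ gives
\[
R_q^P-R_q^G=\frac{(1-q)\kappa}{12}\,\E\big[(Q(\partial)\sigma)(\mL^G+b)\big]+O(s\varepsilon^2).
\]
From $\sigma'=\sigma(1-\sigma)$ one computes $Q(\partial)\sigma=6\sigma^2(1-\sigma)(2\sigma-1)$. This function is bounded and continuous. It is positive at $b=\log3$ and negative at $b=-\log3$. The mean and variance of $\mL^G$ are $O(s)$, so the claim follows if $s_0$ is small.
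\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.prod}]
For $a\in[0,1]^J$, let $\Ber(a)$ be the product of Bernoulli laws with parameters $a_j$. Let $S\subset\{0,1\}^J$ be the set where the mass function of $\Ber(R)$ exceeds that of $\Ber(R')$. Since $R_j\geq R_j'$, this set is increasing. The function $F(a)=\Ber(a)(S)$ is therefore nondecreasing and affine in each coordinate.

Take the product prior, decisions $y\in[0,1]^J$ and the loss $F\big(((\theta_j-y_j)^2)_j\big)\in[0,1]$. The $\theta_j$ are independent under the posterior. The posterior expected loss is thus $F$ evaluated at the posterior expected squared errors, and it is minimized by the posterior means. Averaging over the independent data sets shows that the Bayes risks in the two product experiments are $F(R)$ and $F(R')$. By \eqref{eq.bayes}, the deficiency is at least
\[
F(R)-F(R')=\|\Ber(R)-\Ber(R')\|_{\TV}.
\]
Kontorovich \cite[Theorem 1]{Ko} proved that for all $a,a'\in[0,1]^J$, $\|\Ber(a)-\Ber(a')\|_{\TV}\geq c\,(1\wedge|a-a'|)$, with the Euclidean norm and an absolute constant $c>0$.
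\end{proof}

\section{Results for globalization}
\label{app.global}

\begin{lem}
\label{lem.est}
Let $m\geq\lfloor n/2\rfloor$. If $C_1$ in \eqref{eq.local} is large enough, then each of $\mE_m^D(\Theta_L)$, $\mE_m^P(\Theta_L)$ and $\mE_m^G(\Theta_L)$ admits an estimator $\widehat f$ with finitely many values in $\Theta_L$ such that, for every $f\in\Theta_L$, $f\in\Theta(\widehat f)$ with probability at least $1-1/n$.
\end{lem}

\begin{proof}
In the first two experiments, let $\beta=1$ and let $\widehat I(T)$ be the number of observations in $T$ divided by $m$. In the third, let $\beta=1/2$ and $\widehat I(T)=Y(T)/2$. The set $\mT_n$ has $O(n^{2d(d+1)})$ elements, each of volume at least $\ell/n$. Bernstein's inequality or the Gaussian tail bound, together with a union bound, shows that with probability at least $1-1/n$,
\begin{align}
\Big|\widehat I(T)-\int_Tf^\beta\Big|\leq C\sqrt{|T|\ell/n}\qquad\text{for all }T\in\mT_n.
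\label{eq.test}
\end{align}
By the Arzel\`a--Ascoli theorem, $\Theta_L$ has a finite $1/n$-net in the supremum norm. Let $\widehat f$ be the first element of the net that satisfies \eqref{eq.test} with $2C$ in place of $C$, or a fixed element if there is none. On the event \eqref{eq.test}, the net point closest to $f$ qualifies. Then $f\in\Theta(\widehat f)$ with $C_1=3C$.
\end{proof}

The next lemma is a form of Nussbaum's localization principle \cite{N}; see also Appendix E of \cite{RS}.

\begin{lem}
\label{lem.glob}
Let $\mE'$, $\mE$ and $\mF$ be experiments with parameter space $\Theta_L$. Suppose that $\mE'$ admits an estimator with the properties in Lemma \ref{lem.est}. Then, for the product experiments with common parameter $f$,
\[
\Delta(\mE'\otimes\mE,\mE'\otimes\mF)\leq\frac1n+\sup_{f_0\in\Theta_L}\Delta\big(\mE(\Theta(f_0)),\mF(\Theta(f_0))\big).
\]
\end{lem}

\begin{proof}
Keep the first observation and compute $\widehat f$ from it. To the second observation, apply a kernel that nearly attains the deficiency on $\Theta(\widehat f)$. This is measurable because $\widehat f$ has finitely many values. Conditioning on the first observation gives the bound in either direction.
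\end{proof}

\section{Facts about the Le Cam deficiency}
\label{app.lecam}

The experiments in this article are dominated and have Polish sample spaces. For $\mE=(P_\theta)_{\theta\in\Theta}$ and $\mF=(Q_\theta)_{\theta\in\Theta}$,
\[
\delta(\mE,\mF):=\inf_{\mathsf K}\sup_{\theta\in\Theta}\|\mathsf KP_\theta-Q_\theta\|_{\TV},\qquad\Delta(\mE,\mF):=\delta(\mE,\mF)\vee\delta(\mF,\mE).
\]
The infimum runs over Markov kernels, and $\|P-Q\|_{\TV}=\sup_A|P(A)-Q(A)|$. We use the following standard facts, for which we refer to \cite{LY}. The deficiency satisfies the triangle inequality, and reduction to a sufficient statistic gives an experiment at distance zero. If the sample spaces coincide, then $\Delta(\mE,\mF)\leq\sup_\theta H(P_\theta,Q_\theta)$. For any prior and any loss with values in $[0,1]$,
\begin{align}
\delta(\mE,\mF)\geq\text{Bayes risk in }\mE-\text{Bayes risk in }\mF.
\label{eq.bayes}
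\end{align}
Finally, the laws $P_1,P_2$ of Poisson processes with intensities $\lambda_1,\lambda_2$ satisfy
\begin{align}
H^2(P_1,P_2)\leq\int\big(\sqrt{\lambda_1}-\sqrt{\lambda_2}\big)^2\leq\int\frac{(\lambda_1-\lambda_2)^2}{\lambda_2}.
\label{eq.hellpoi}
\end{align}

\begin{thebibliography}{99}
\small
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed. Birkh\"auser, 2008.
\bibitem{AAFM} R. Arya, S. Arya, G. D. da Fonseca and D. M. Mount. Optimal bound on the combinatorial complexity of approximating polytopes. arXiv:1910.14459.
\bibitem{BL} I. B\'ar\'any and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. {\it Mathematika} 35 (1988).
\bibitem{Bo} T. Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. {\it Probab. Theory Related Fields} 178 (2020).
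\bibitem{Br} L. D. Brown. {\it Fundamentals of Statistical Exponential Families}. IMS, 1986.
\bibitem{BCLZ} L. D. Brown, A. V. Carter, M. G. Low and C.-H. Zhang. Equivalence theory for density estimation, Poisson processes and Gaussian white noise with drift. {\it Ann. Statist.} 32 (2004).
\bibitem{BZ} L. D. Brown and C.-H. Zhang. Asymptotic nonequivalence of nonparametric experiments when the smoothness index is $1/2$. {\it Ann. Statist.} 26 (1998).
\bibitem{BE} S. Bubeck and R. Eldan. The entropic barrier: exponential families, log-concave geometry, and self-concordance. {\it Math. Oper. Res.} 44 (2019).
\bibitem{DMS} A. Datta, S. Mukherjee and B. Sen. Optimal confidence bands for shape-restricted regression in multidimensions. arXiv:2401.12753.
\bibitem{D} L. D\"umbgen. Optimal confidence bands for shape-restricted curves. {\it Bernoulli} 9 (2003).
\bibitem{ELR} G. Ewald, D. G. Larman and C. A. Rogers. The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. {\it Mathematika} 17 (1970).
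\bibitem{J} S. Janson. {\it Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{KS} A. K. H. Kim and R. J. Samworth. Global rates of convergence in log-concave density estimation. {\it Ann. Statist.} 44 (2016).
\bibitem{Kl} B. Klartag. On convex perturbations with a bounded isotropic constant. {\it Geom. Funct. Anal.} 16 (2006).
\bibitem{Ko} A. Kontorovich. On the tensorization of the variational distance. arXiv:2409.10368.
\bibitem{KDR} G. Kur, Y. Dagan and A. Rakhlin. Optimality of maximum likelihood for log-concave density estimation and bounded convex regression. arXiv:1903.05315.
\bibitem{LP} G. Last and M. Penrose. {\it Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{LY} L. Le Cam and G. L. Yang. {\it Asymptotics in Statistics}, 2nd ed. Springer, 2000.
\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. {\it Geom. Funct. Anal.} 25 (2015).
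\bibitem{LZ} M. G. Low and H. H. Zhou. A complement to Le Cam's theorem. {\it Ann. Statist.} 35 (2007).
\bibitem{Mac} A. M. Macbeath. A theorem on non-homogeneous lattices. {\it Ann. of Math.} 56 (1952).
\bibitem{N} M. Nussbaum. Asymptotic equivalence of density estimation and Gaussian white noise. {\it Ann. Statist.} 24 (1996).
\bibitem{OV} F. Otto and C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. {\it J. Funct. Anal.} 173 (2000).
\bibitem{RS} K. Ray and J. Schmidt-Hieber. The Le Cam distance between density estimation, Poisson processes and Gaussian white noise. {\it Math. Stat. Learn.} 1 (2018). arXiv:1608.01824.
\bibitem{RS2} K. Ray and J. Schmidt-Hieber. Asymptotic nonequivalence of density estimation and Gaussian white noise for small densities. arXiv:1802.03425.
\bibitem{R} M. Rei\ss. Asymptotic equivalence for nonparametric regression with multivariate and random design. {\it Ann. Statist.} 36 (2008).
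\end{thebibliography}

\end{document}
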